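\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand\C{\mathbb{C}}
\newcommand\R{\mathbb{R}}
\newcommand\T{\mathbb{T}}
\newcommand\bD{\partial D}
\newcommand\nb{\overline{\nabla}}
\newcommand\DD{\mathcal{D}}
\newcommand\A{\mathcal{A}}
\newcommand\E{\mathcal{E}}
\newcommand\PP{\mathcal{P}}
\newcommand\ee{\mathbf{e}}
\newcommand\eps{\varepsilon}
\renewcommand\Re{\operatorname{Re}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[The converse of the Bochner--Martinelli formula]{The converse of the Bochner--Martinelli formula on Lipschitz and smooth domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

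\begin{abstract}
We prove that a square integrable function on the boundary of a bounded Lipschitz domain of $\C^n$ extends holomorphically if and only if it is reproduced by its Bochner--Martinelli integral. The exponent $2$ is optimal in every dimension $n\ge2$. On smooth domains the statement holds for distributions in $H^{-1/2}$. For $n\ge3$ it fails in every larger Sobolev space $H^s$, and also in $L^1$, even when the boundary is connected and real-analytic. In particular, the homogeneous $\bar\partial$-Neumann problem for harmonic functions can have non-holomorphic solutions with integrable boundary values.
\end{abstract}

\maketitle

\section{Introduction}

We determine when the Bochner--Martinelli formula characterizes holomorphic functions. Let $D\subset\C^n$, $n\ge2$, be a bounded Lipschitz domain with outer unit normal $\nu=(\nu_1,\dots,\nu_n)\in\C^n$. The Bochner--Martinelli integral of a function $f$ on $\bD$ is
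\[
Mf(z)=\frac{(n-1)!}{2\pi^n}\int_{\bD}f(\xi)\,\frac{\sum_j\nu_j(\xi)(\bar\xi_j-\bar z_j)}{|\xi-z|^{2n}}\,d\sigma(\xi),\qquad z\notin\bD .
\]
We say that $f$ is \emph{reproduced} if $Mf=0$ outside $\overline D$. By the jump formula, $f$ is then the boundary value of $Mf$ from inside. We show that if $f\in L^2(\bD)$ is reproduced, then $Mf$ is holomorphic in $D$. This covers all continuous functions on all Lipschitz boundaries, and it is false in $L^p$ for every $p<2$. On smooth boundaries the conclusion holds for $f\in H^{-1/2}(\bD)$. For every $n\ge3$ and $s<-1/2$, we construct a domain with connected real-analytic boundary and a reproduced function $f\in L^1(\bD)\cap H^s(\bD)$ for which $Mf$ is not holomorphic.

In one variable $M$ is the Cauchy integral, and there is nothing to prove. For $n\ge2$ the kernel is only harmonic. To be reproduced then means that the harmonic function $u=Mf$ satisfies, in a weak sense, the $\bar\partial$-Neumann condition $\sum_j\bar\nu_j\,\partial u/\partial\bar z_j=0$. A formal integration by parts gives $\int_D|\bar\partial u|^2=0$. However, the boundary condition is not elliptic, since all holomorphic functions satisfy it, so elliptic regularity cannot justify this computation. The question arises in the study of boundary Morera theorems and of holomorphic extension along complex lines, see \cite{K95,KM}.

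For functions of class $C^1(\overline D)$ and piecewise smooth boundaries, the converse of the Bochner--Martinelli formula is due to Aronov and Kytmanov \cite{AK}; see also Folland and Kohn \cite{FK} for the smooth case. Kytmanov and Aizenberg \cite{KA} proved it for continuous functions on $C^2$ boundaries. Romanov \cite{Ro} studied the iterates of $M$ on harmonic functions of finite energy. In that class, which corresponds to $f\in H^{1/2}(\bD)$, the integration by parts is legitimate on Lipschitz domains; see \cite{KS} for that setting. When $n=2$ and the boundary is connected, a conjugate harmonic function is available, and theorems of this type on Lipschitz domains of $\C^2$ were obtained through Clifford analysis in \cite{ABPS}. The monograph \cite{K95} gives an account of the classical theory. For $n\ge3$, we know of no earlier result covering continuous functions on Lipschitz boundaries, or even on $C^1$ boundaries.

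Distributions were considered by Kytmanov in \cite{K90}. The abstract of that paper states that, on a domain with $C^\infty$ boundary, the homogeneous $\bar\partial$-Neumann problem has only holomorphic solutions. Theorem~\ref{Th:Counter} shows that for $n\ge3$ this cannot hold for all distributions on all smooth domains. Our domains are not pseudoconvex, so they have no bearing on the results of \cite{K90} for strictly pseudoconvex domains.

We work with the transmission problem solved by $Mf$ rather than with its kernel. This is the variational approach to layer potentials \cite{Co}, which is applied to the planar Cauchy integral in \cite{CRT}. On Lipschitz domains we regularize $u$ by an exponential average of its inward translates. For this particular average the main error is a boundary integral of favourable sign, as in the Rellich identities of \cite{JK,Ve}. On smooth domains we use a double commutator, as in \cite{KN}. The counterexample is related to the worm domain of Diederich and Forn\ae ss \cite{DF}. The use of powers of $z$ on rotating half-planes comes from work of Kiselman \cite{Ki} and Barrett \cite{Ba} on the Bergman projection, and additional variables were used to change the critical exponents in \cite{BS}. Here the half-planes rotate forth and back along a closed curve. This produces a reflection symmetry, and $\bar\partial$ is bounded below on odd functions.

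Section~\ref{Sec:Frame} contains the weak formulation. In Section~\ref{Sec:Lip} we treat Lipschitz domains: the main result is Theorem~\ref{Th:Lip}, and its sharpness is Proposition~\ref{Prop:Wedge}. In Section~\ref{Sec:Smooth} we prove the positive result on smooth domains, Theorem~\ref{Th:Smooth}. Section~\ref{Sec:Counter} is devoted to the real-analytic counterexample, Theorem~\ref{Th:Counter}, and ends with the resulting sharp ranges, Corollary~\ref{Cor:Sharp}.

All domains are bounded and connected, and Lipschitz means locally the region above a Lipschitz graph. We write $X\cdot Y=\sum_jX_jY_j$ and $\T=\R/2\pi\mathbb Z$. The pairing $\langle f,g\rangle=\int_{\bD}f\bar g\,d\sigma$ is extended to distributions when $\bD$ is smooth. Lebesgue measure is omitted from integrals, and $C$ denotes a constant which may change from line to line.

\section{Functional framework}\label{Sec:Frame}

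In this section $D$ is a Lipschitz domain. We express the reproducing property as an integral identity and record how it behaves under symmetries.

\subsection{The Bochner--Martinelli integral as a layer potential}

Set
\[
\nb=2\Big(\frac{\partial}{\partial\bar z_1},\dots,\frac{\partial}{\partial\bar z_n}\Big),\qquad
N\phi=\bar\nu\cdot\nb\phi=\partial_\nu\phi+i\,\partial_{i\nu}\phi,\qquad
Q(u,\phi)=\int_D\nb u\cdot\overline{\nb\phi}.
\]
The real vector field $i\nu$ is tangent to $\bD$. The divergence theorem gives
\begin{equation}\label{Eq:Green}
Q(u,\phi)=\langle u,N\phi\rangle-\int_Du\,\Delta\bar\phi,\qquad u\in W^{1,1}(D),\ \phi\in C^\infty(\overline D).
\end{equation}
Let $\Gamma$ be the fundamental solution of $-\Delta$ on $\R^{2n}$ that vanishes at infinity, and let $Sf(z)=\langle f,\Gamma(\cdot-z)\rangle$ be the single layer potential. Then
\begin{equation}\label{Eq:M}
Mf(z)=-\langle f,N\Gamma(\cdot-z)\rangle=2\sum_{j}\frac{\partial}{\partial z_j}S(\nu_jf)(z).
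\end{equation}

\begin{lemma}[Weak formulation]\label{Lem:Weak}
Let $f\in L^1(\bD)$ and $u\in L^1(D)$. Then $f$ is reproduced and $Mf=u$ in $D$ if and only if
\begin{equation}\label{Eq:Weak}
\langle f,N\phi\rangle=\int_Du\,\Delta\bar\phi\qquad\text{for all }\phi\in C^\infty(\overline D).
\end{equation}
\end{lemma}

\begin{proof}
Since $\nabla\Gamma$ is locally integrable, $Mf\in L^1_{\rm loc}(\C^n)$. By Fubini's theorem,
\[
\int_{\C^n}Mf\,\bar\psi=-\langle f,N(\Gamma*\psi)\rangle,\qquad\psi\in C_c^\infty(\C^n).
\]
For the direct implication, extend $\phi$ to an element of $C_c^\infty(\C^n)$ and take $\psi=\Delta\phi$. For the converse, take $\phi=\Gamma*\psi$ in \eqref{Eq:Weak}.
\end{proof}

Let $h^2(D)$ be the space of harmonic functions in $D$ whose nontangential maximal function belongs to $L^2(\bD)$. We use two classical facts.
\begin{enumerate}
\item[(F1)] If $f\in L^2(\bD)$, then $Mf$ has square integrable nontangential maximal functions and almost everywhere nontangential limits from both sides of $\bD$. The interior limit minus the exterior limit is $f$. By \eqref{Eq:M}, this follows from the corresponding properties of $\nabla S$ \cite{CMM,Ve}.
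\item[(F2)] An element of $h^2(D)$ has nontangential limits almost everywhere and is determined by them. If they agree with a continuous function, it is the classical solution of the Dirichlet problem \cite{Da,Ke}.
\end{enumerate}

\subsection{Symmetries}\label{Subsec:Sym}

If $u$ and $\phi$ depend on a block of variables $\zeta\in\C^k$ only through $|\zeta|$, the chain rule gives
\begin{equation}\label{Eq:Radial}
\nb_\zeta u\cdot\overline{\nb_\zeta\phi}=\partial_{|\zeta|}u\;\partial_{|\zeta|}\bar\phi=\nabla_\zeta u\cdot\nabla_\zeta\bar\phi .
\end{equation}
Let $\mathbb G$ be a compact group of unitary maps preserving $D$, and let $\epsilon:\mathbb G\to\{\pm1\}$ be a character. Suppose that $\nb u\in L^1(D)$ and that $u\circ U=\epsilon(U)u$ for all $U\in\mathbb G$. Since $Q$ is unitarily invariant, $Q(u,\phi)$ does not change when $\phi$ is replaced by the Haar average of $\epsilon(U)\,\phi\circ U$. Therefore, to prove that $Q(u,\cdot)$ vanishes on $C^\infty(\overline D)$, it is enough to use test functions with the same symmetry as $u$.

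\section{Square integrable functions on Lipschitz boundaries}\label{Sec:Lip}

We first show that $\bar\partial Mf$ is square integrable whenever $f\in L^2(\bD)$ is reproduced. The full gradient of $Mf$ need not be.

\subsection{Finiteness of the energy}

Fix a point of $\bD$. Choose real orthonormal coordinates $(x',t)$ centered at it, numbers $r,a>0$, and a Lipschitz function $\varphi$ with $|\varphi|<a/4$, such that $D$ is given by $t>\varphi(x')$ in the set $\{|x'|<r,\ |t-\varphi(x')|<3a\}$. Let $\ee$ be the unit vector in the $t$ direction. On the graph, $\mu:=-\ee\cdot\nu$ (real scalar product) is bounded below by a positive constant.

Let $\psi=\psi_1(x')\psi_2(t)$, where $\psi_1,\psi_2$ are smooth with values in $[0,1]$. We take $\psi_1$ supported in $\{|x'|<r\}$ and equal to $1$ near $0$, and $\psi_2$ supported in $\{|t|<a/2\}$ and equal to $1$ for $|t|\le a/3$. Put
\[
\chi=\psi^4,\qquad K=\overline D\cap\operatorname{supp}\psi,\qquad \Sigma=K\cap\bD,\qquad K_0=K\cap\{t\ge a/3\}.
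\]
Then $|\nabla\chi|\le C\psi^2$, the set $K_0$ is compact in $D$, and $\partial_\ee\chi$ and $\partial_\ee\nabla\chi$ vanish on $K\setminus K_0$.

Let $u\in h^2(D)$ have nontangential limit $f$. For $0<h\le2a$, the function $u_h=u(\cdot+h\ee)$ is harmonic near $K$. The maximal function bound and Fubini's theorem show that $u\in L^2(D)$ and that
\begin{equation}\label{Eq:Bounds}
\|u_h\|_{L^2(\Sigma)}+\|u_h\|_{L^2(K)}+\|u_h\|_{C^1(K_0)}\le C .
\end{equation}
Moreover, $u_h\to f$ in $L^2(\Sigma)$ and $u_h\to u$ in $L^2(K)$ as $h\to0$.

\begin{proposition}\label{Prop:Energy}
If $f\in L^2(\bD)$ is reproduced and $u=Mf|_D$, then $\nb u\in L^2(D)$.
\end{proposition}

\begin{proof}
By (F1), $u\in h^2(D)$ and its nontangential limit is $f$. It suffices to prove that $\int_D\chi|\nb u|^2<\infty$. For $0<h<a$ and $0<\eps<1$, set
\[
v=\frac1\eps\int_0^ae^{-\tau/\eps}\,u_{h+\tau}\,d\tau,\qquad R=e^{-a/\eps}u_{h+a}.
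\]
In this proof $C$ is independent of $h$ and $\eps$, and $C_\eps$ is independent of $h$. The function $v$ is harmonic near $K$ and satisfies the bounds \eqref{Eq:Bounds}, and $\|R\|_{C^1(K)}\le C$. An integration by parts in $\tau$ gives
\begin{equation}\label{Eq:Resolvent}
u_h=v-\eps\,\partial_\ee v+R,\qquad\text{hence}\qquad
\|\eps\,\partial_\ee v\|_{L^2(\Sigma)}+\|\eps\,\partial_\ee v\|_{L^2(K)}\le C .
\end{equation}

\emph{Step 1: a bound for fixed $\eps$.} Let $X^2=\int_{\bD}\chi|\nabla v|^2d\sigma$ and $Y^2=\int_D\psi^2|\nabla v|^2$. Green's formula gives
\[
Y^2=\Re\int_{\bD}\psi^2\bar v\,\partial_\nu v\,d\sigma-2\Re\int_D\psi\bar v\,\nabla\psi\cdot\nabla v\le C(X+Y).
\]
The Rellich field $|\nabla v|^2\ee-2\Re(\overline{\partial_\ee v}\,\nabla v)$ is divergence free. Applying the divergence theorem to its product with $\chi$, we get
\[
X^2\le CX\|\partial_\ee v\|_{L^2(\Sigma)}+CY^2 .
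\]
Together with \eqref{Eq:Resolvent}, these inequalities imply $X+Y\le C_\eps$. Hence the function $\phi=\chi v\in C^\infty(\overline D)$ satisfies $\|N\phi\|_{L^2(\bD)}+\|\Delta\phi\|_{L^2(D)}\le C_\eps$. By \eqref{Eq:Green} and \eqref{Eq:Weak}, for fixed $\eps$,
\begin{equation}\label{Eq:Qzero}
Q(u_h,\phi)=\langle u_h-f,N\phi\rangle-\int_D(u_h-u)\Delta\bar\phi\longrightarrow0\qquad(h\to0).
\end{equation}

\emph{Step 2: a bound independent of $\eps$.} Write
\[
\omega=\nb v,\qquad I=\int_D\chi|\omega|^2,\qquad B=\eps\int_{\bD}\mu\chi|\omega|^2d\sigma .
\]
By \eqref{Eq:Resolvent},
\[
Q(u_h,\phi)=\int_D(\omega-\eps\,\partial_\ee\omega+\nb R)\cdot\overline{(\chi\omega+v\nb\chi)} .
\]
The main term is
\[
\Re\int_D(\omega-\eps\,\partial_\ee\omega)\cdot\chi\bar\omega
=I+\frac B2+\frac\eps2\int_D(\partial_\ee\chi)|\omega|^2\ge I+\frac B2-C .
\]
The terms containing $\nb R$, and the integral of $\omega\cdot\overline{v\nb\chi}$, are bounded by $C(1+I^{1/2})$. The remaining term is
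\[
-\eps\int_D\partial_\ee\omega\cdot\overline{v\nb\chi}
=\eps\int_{\bD}\mu\,\omega\cdot\overline{v\nb\chi}\,d\sigma
+\int_D\omega\cdot\overline{(\eps\,\partial_\ee v)\nb\chi}
+\eps\int_D\omega\cdot\overline{v\,\partial_\ee\nb\chi}.
\]
The three terms on the right are bounded by $CB^{1/2}$, $CI^{1/2}$ and $C$, respectively. Thus
\[
I+\tfrac12B\le|Q(u_h,\phi)|+C(1+I^{1/2}+B^{1/2}),
\]
and \eqref{Eq:Qzero} yields $\limsup_{h\to0}I\le C$. If we let $h\to0$ and then $\eps\to0$, then $\omega$ tends to $\nb u$ at every point of $K\cap D$. Two applications of Fatou's lemma finish the proof.
\end{proof}

\subsection{Holomorphic extension}

\begin{theorem}[Converse on Lipschitz domains]\label{Th:Lip}
Let $D\subset\C^n$, $n\ge2$, be a Lipschitz domain and let $f\in L^2(\bD)$. The following are equivalent:
\begin{enumerate}
\item[(i)] $Mf=0$ outside $\overline D$;
\item[(ii)] the interior nontangential limit of $Mf$ is $f$ almost everywhere;
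\item[(iii)] $f$ is the nontangential limit of a holomorphic function $u\in h^2(D)$.
\end{enumerate}
In that case $u=Mf$ in $D$. If in addition $f$ is continuous, then $u\in C(\overline D)$.
\end{theorem}

\begin{proof}
By (F1), (i) implies (ii). Under (ii), the exterior limit of $Mf$ is zero. Let $\mathbb B$ be a large ball. Applying (F2) and the maximum principle to the components of $\mathbb B\setminus\overline D$, we obtain $|Mf|\le\max_{\partial\mathbb B}|Mf|$ there. As $Mf$ vanishes at infinity, (i) follows.

Now let $u\in h^2(D)$ be any function with $\nb u\in L^2(D)$ and nontangential limit $f$. Take a smooth partition of unity $(\theta_j)$ on $\overline D$ subordinate to finitely many coordinate patches as above, with directions $\ee_j$, and to one interior patch, for which $\ee_j=0$. The functions
\[
u^h=\sum_j\theta_j\,u(\cdot+h\ee_j)\in C^\infty(\overline D)
\]
converge to $u$ in $L^2(D)$ and to $f$ in $L^2(\bD)$. Also $\nb u^h\to\nb u$ in $L^2(D)$, because translations are continuous in $L^2$ and $\sum_j\nabla\theta_j=0$. So \eqref{Eq:Green} gives
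\begin{equation}\label{Eq:Green2}
Q(u,\phi)=\langle f,N\phi\rangle-\int_Du\,\Delta\bar\phi,\qquad\phi\in C^\infty(\overline D).
\end{equation}

Under (iii), the left side of \eqref{Eq:Green2} is zero, and Lemma~\ref{Lem:Weak} gives (i) and $u=Mf$. Under (i), Proposition~\ref{Prop:Energy} allows us to apply \eqref{Eq:Green2} to $u=Mf$, and the right side is zero by Lemma~\ref{Lem:Weak}. Then $Q(u,u)=\lim_{h\to0} Q(u,u^h)=0$, which proves (iii). The last assertion follows from (F2).
\end{proof}

The classical singular solution of the Neumann problem in a non-convex sector shows that the exponent cannot be lowered.

\begin{proposition}\label{Prop:Wedge}
For all $n\ge2$ and $1\le p<2$, there are a Lipschitz domain $D\subset\C^n$ with connected boundary and a reproduced $f\in L^p(\bD)$ such that $Mf$ is not holomorphic in $D$.
\end{proposition}

\begin{proof}
Choose $\lambda\in(1/2,1/p)$. In polar coordinates $(\rho,\vartheta)$ centered at $P=(2,2)\in\R^2$, let
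\[
G=\{0<\rho<1,\ 0<\vartheta<\pi/\lambda\},\qquad w=(\rho^{-\lambda}+\rho^\lambda)\cos\lambda\vartheta .
\]
Then $w\in W^{1,1}(G)\setminus H^1(G)$, its trace is in $L^p(\partial G)$, and it is harmonic with zero normal derivative away from the corners. For $\phi\in C^\infty(\overline G)$, the integral of $\bar\phi\,\partial_\rho w$ over the arc $\rho=\eps$ is $O(\eps^{1-\lambda})$, since $\cos\lambda\vartheta$ has mean zero. Hence $\int_G\nabla w\cdot\nabla\bar\phi=0$.

Let $m(r_1,r_2)=r_1r_2^{2n-3}$. Since $(m-m(P))\nabla w\in L^2(G)$, there is a real $v\in H^1(G)$ such that
\[
\int_Gm\,\nabla v\cdot\nabla\bar\phi=\int_G(m-m(P))\nabla w\cdot\nabla\bar\phi,\qquad\phi\in H^1(G).
\]
The function $u=w-v$ is real and non-constant, and $\int_Gm\nabla u\cdot\nabla\bar\phi=0$ for smooth $\phi$.

Regard $u$ as an element of $W^{1,1}(D)$, where $D=\{(z_1,z')\in\C\times\C^{n-1}:(|z_1|,|z'|)\in G\}$. Its trace $f$ is in $L^p(\bD)$. By Subsection~\ref{Subsec:Sym}, with $\mathbb G=U(1)\times U(n-1)$, we have $Q(u,\phi)=0$ for all $\phi\in C^\infty(\overline D)$. By \eqref{Eq:Green} and Lemma~\ref{Lem:Weak}, $f$ is reproduced and $Mf=u$, which is not holomorphic.
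\end{proof}

\section{Distributions on smooth boundaries}\label{Sec:Smooth}

In this section $\bD$ is of class $C^\infty$, so that \eqref{Eq:M} defines $Mf$ for every distribution $f$ on $\bD$. Let $\PP f$ be the Poisson integral of $f$ in $D$. We use the following standard facts \cite[Chapter 7]{Ta}. The Dirichlet-to-Neumann map $\Lambda$ is a pseudodifferential operator of order one. The single layer potential of a distribution $g$ has the same trace from both sides of $\bD$, and this trace determines $g$. In particular, $Sg=0$ outside $\overline D$ only if $g=0$.

Define the first order operator $L=N\PP=\Lambda+i\,\partial_{i\nu}$. Exchanging the two functions in \eqref{Eq:Green}, we see that
\begin{equation}\label{Eq:L}
\langle Lg,\phi\rangle=Q(\PP g,\phi),\qquad g\in C^\infty(\bD),\ \phi\in C^\infty(\overline D).
\end{equation}
Thus $L$ is formally self-adjoint. The equation $Lf=0$ is the homogeneous $\bar\partial$-Neumann problem for the harmonic function $\PP f$.

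\begin{lemma}\label{Lem:L}
A distribution $f$ is reproduced if and only if $Lf=0$. In that case $Mf=\PP f$ in $D$.
\end{lemma}

\begin{proof}
For smooth $f$, compare \eqref{Eq:Green} and \eqref{Eq:L} with $\phi=\Gamma*\psi$, $\psi\in C^\infty_c(\C^n)$. This gives $Mf=\mathbf 1_D\PP f-SLf$ off $\bD$. At a fixed point, each term is the pairing of $f$ with a smooth function. So the identity extends to distributions, and the lemma follows.
\end{proof}

\begin{theorem}[Converse on smooth domains]\label{Th:Smooth}
If $f\in H^{-1/2}(\bD)$ is reproduced, then $Mf$ is holomorphic in $D$. This applies in particular to $f\in L^p(\bD)$ with $p\ge2-1/n$.
\end{theorem}

\begin{proof}
Let $J_\eps$, $0<\eps\le1$, be the heat semigroup of $\bD$. These operators are smoothing and self-adjoint, and they form a bounded family of pseudodifferential operators of order zero and type $(1,0)$. The double commutators
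\[
K_\eps=[J_\eps,[L,J_\eps]]=2J_\eps LJ_\eps-J_\eps^2L-LJ_\eps^2
\]
therefore form a bounded family of order $-1$, and are uniformly bounded from $H^{-1/2}$ to $H^{1/2}$. They tend to zero on smooth functions, so $K_\eps f\to0$ in $H^{1/2}$ by density. Since $Lf=0$,
\[
2Q(\PP J_\eps f,\PP J_\eps f)=2\langle LJ_\eps f,J_\eps f\rangle=\langle K_\eps f,f\rangle\longrightarrow0 .
\]
As $\PP J_\eps f\to\PP f=Mf$ locally uniformly, $Mf$ is holomorphic. Finally, $L^{2-1/n}\subset H^{-1/2}$ by Sobolev's embedding in dimension $2n-1$.
\end{proof}

In two variables no regularity of $f$ is needed. We include the known conjugate function argument (compare \cite{ABPS,K95}), because it explains the restriction $n\ge3$ in the next section.

\begin{proposition}\label{Prop:Two}
If $n=2$, $\bD$ is connected and $f$ is a reproduced distribution, then $Mf$ is holomorphic in $D$.
\end{proposition}

\begin{proof}
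Let $F_j=2S(\nu_jf)$ and $F=\partial_{\bar z_1}F_2-\partial_{\bar z_2}F_1$. The $F_j$ are harmonic off $\bD$, so \eqref{Eq:M} gives
\[
\partial_{\bar z_1}Mf=\partial_{z_2}F,\qquad\partial_{\bar z_2}Mf=-\partial_{z_1}F .
\]
Thus $\overline F$ is holomorphic on the connected set $\C^2\setminus\overline D$. It vanishes at infinity, hence it is zero there by the theorems of Hartogs and Liouville. The field $\nu_2\partial_{\bar z_1}-\nu_1\partial_{\bar z_2}$ is tangent to $\bD$, so an integration by parts on $\bD$ shows that $F=Sg$ for some distribution $g$. Therefore $g=0$, and $F=0$ in $D$ as well.
\end{proof}

\section{A counterexample with real-analytic boundary}\label{Sec:Counter}

In this section $n\ge3$. We construct a singular function which solves the problem up to an error of finite energy, and then remove the error. Fix $\delta\in(0,1/4)$ and set
\[
d=2n-5,\qquad\gamma_0=1+\frac d4,\qquad\gamma=\gamma_0+\delta,\qquad p_n=\frac{1+d/2}{\gamma_0}=2-\frac4{2n-1}.
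\]
Constants may depend on $n$ and $\delta$.

\subsection{The domain}

Write the points of $\C^n$ as $(z,w_1,w_2,\zeta)$, with $z,w_1,w_2\in\C$ and $\zeta\in\C^{n-3}$. The formula
\[
|w_1|+i|w_2|=e^{i\pi/4}\big(5+(2+t)e^{i\alpha}\big),\qquad|t|\le1,\ \alpha\in\T,
\]
defines polar coordinates on a closed annulus contained in the open first quadrant. Exchanging $w_1$ and $w_2$ changes $\alpha$ into $-\alpha$. Put $x=(t,\zeta)\in\R^d$, and
\[
W=4\pi^2|w_1||w_2|(2+t),\qquad a=\frac{W}{(2+t)^2},\qquad a_0(\alpha)=a|_{t=0}.
\]
These functions are positive, real-analytic and even in $\alpha$. Let $j_0>0$ be a zero of the Bessel function of order zero, so that $\int_0^\pi e^{ij_0\cos\beta}d\beta=0$. Define
\[
\beta(\alpha)=\pi\,\frac{\int_0^\alpha a_0^{-1}}{\int_0^\pi a_0^{-1}},\qquad
A=\frac{j_0}{2\delta},\qquad\Theta(\alpha)=A\cos\beta(\alpha),\qquad
g(\alpha)=\int_0^\alpha\frac{e^{2i\delta\Theta}}{a_0}.
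\]
The function $\Theta$ is even and real-analytic on $\T$, and it decreases strictly from $A$ to $-A$ on $[0,\pi]$. The choice of $j_0$ gives $g(\pi)=0$. Hence $g$ is odd and $2\pi$-periodic.

Let $Z=ze^{-i\Theta(\alpha)}$ and $\varrho(z,\alpha)=\varrho_1\varrho_2$, where
\[
\varrho_1=|Z+1|^2-1=|z|^2+2\Re Z,\qquad\varrho_2=\frac1{20}\Big(1-\frac{|z|^2}{10+\cos\alpha}\Big).
\]
We have $|z|\le2$ where $\varrho_1\le0$, and $|z|\ge3$ where $\varrho_2\le0$. Therefore $\nabla_z\varrho\ne0$ on $\{\varrho=0\}$. Each $\alpha$-slice of $G=\{\varrho>0\}\subset\C\times\T$ is a disc with a smaller closed disc removed. On $\overline G$ we have $\varrho_1<18$, so $\varrho<1$. We define
\[
\DD=\{(z,\alpha,x):|x|^2<\varrho(z,\alpha)\},\qquad D=\{(z,w_1,w_2,\zeta):(z,\alpha,x)\in\DD\}.
\]
Together with $\arg w_1$ and $\arg w_2$, these coordinates identify $\overline D$ real-analytically with $\overline\DD\times\T^2$. Thus $D$ is a bounded domain with connected real-analytic boundary.

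On $\DD$ we have $|x|^2<\varrho\le C|z|$, and $\varrho\ge|z|/C$ when $z$ is small and $|\arg Z|\le\pi/3$. Consequently,
\begin{equation}\label{Eq:Volume}
\int_\DD|z|^{-\kappa}<\infty\quad\Longleftrightarrow\quad\kappa<2+\frac d2=2\gamma_0 .
\end{equation}
Up to the null set $\{x=0\}$, the boundary $\partial\DD$ is parametrized by $x=\sqrt\varrho\,\xi$, with $(z,\alpha)\in G$ and $\xi\in\mathbb S^{d-1}$. In these parameters the density of its surface measure is at most $C\varrho^{d/2-1}$. Near $z=0$ we may use $(\varrho,\operatorname{Im}Z)$ as coordinates in place of $z$, which gives
\begin{equation}\label{Eq:Area}
\sigma(\bD\cap\{|z|<r\})\le Cr^{1+d/2}.
\end{equation}

We call a function on $D$ \emph{odd} if it depends only on $z,|w_1|,|w_2|,|\zeta|$ and changes sign when $w_1$ and $w_2$ are exchanged. We regard odd functions as functions on $\DD$, and denote by $\A$ the space of odd elements of $C^\infty(\overline D)$. They vanish at $\alpha=0$ and at $\alpha=\pi$. For odd functions, \eqref{Eq:Radial} gives
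\begin{equation}\label{Eq:Reduced}
Q(u,\phi)=\int_\DD\Big(4W\,u_{\bar z}\,\overline{\phi_{\bar z}}+W\,\nabla_xu\cdot\nabla_x\bar\phi+a\,u_\alpha\bar\phi_\alpha\Big).
\end{equation}

\subsection{Estimates for odd functions}

Both the interior and the boundary estimates will follow from a bound which is uniform in $\alpha$.

\begin{lemma}\label{Lem:Slice}
For every $\phi\in\A$ there is a function $H\ge0$ on $\C$ such that $\int_\C H\le CQ(\phi,\phi)$ and
\begin{equation}\label{Eq:Slice}
\int_{|x|^2<\varrho(z,\alpha)/100}|\phi(z,\alpha,x)|^2\,dx\le H(z),\qquad(z,\alpha)\in G .
\end{equation}
\end{lemma}

\begin{proof}
Let $\DD_z$ be the slice of $\DD$ at $z$, and set
\[
\E(z)=\int_{\DD_z}\big(|\phi_{\bar z}|^2+|\phi_\alpha|^2+|\nabla_x\phi|^2\big)\,d\alpha\,dx .
\]
By \eqref{Eq:Reduced}, $\int_\C\E\le CQ(\phi,\phi)$. For $z=re^{i\theta}$ with $r\le11/4$ we have
\begin{equation}\label{Eq:Numbers}
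\varrho_1=r^2+2r\cos(\Theta(\alpha)-\theta),\qquad\frac1{130}\le\varrho_2\le\frac1{20},\qquad\varrho\le\frac r4 .
\end{equation}

\emph{Step 1: an estimate on a sector.} Let $\Theta^{-1}$ be the inverse of $\Theta|_{[0,\pi]}$. Fix $\eta\in(0,1)$ with $2\eta\max|\Theta'|\le\pi/3$. Choose a smooth function $\alpha_*$ on $[-A,A]$ such that $|\alpha_*-\Theta^{-1}|<\eta$, $\alpha_*(A)=0$ and $\alpha_*(-A)=\pi$. For $0<r\le11/4$ and $|\theta|\le A$, the box
\[
B(r,\theta)=\{(\alpha,x):|\alpha-\alpha_*(\theta)|<\eta,\ |x|^2<r/400\}
\]
lies in $\DD_{re^{i\theta}}$, because $\varrho_1\ge r$ on it. Let $\Psi(r,\theta)$ be the mean of $\phi(re^{i\theta},\cdot,\cdot)$ over this box. By oddness, $\Psi(r,\pm A)=0$.

Parametrize the box by $(\alpha_*(\theta)+\vartheta,\sqrt r\,\xi)$, where $(\vartheta,\xi)$ ranges over a fixed set. Then $\Psi$, $r\Psi_r$ and $\Psi_\theta$ are seen to be bounded, and $(r\partial_r+i\partial_\theta)\Psi$ is the mean of
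\[
2\bar z\phi_{\bar z}+i\alpha_*'(\theta)\phi_\alpha+\tfrac12x\cdot\nabla_x\phi .
\]
It follows that
\begin{equation}\label{Eq:dbarPsi}
r^{d/2}\,|(r\partial_r+i\partial_\theta)\Psi|^2\le C\E(re^{i\theta}).
\end{equation}
If $5/2\le r\le11/4$, then $\varrho\ge r/260$ for all $\alpha$. We may then integrate $\phi_\alpha$ from $\alpha=0$, and obtain
\begin{equation}\label{Eq:PsiOut}
|\Psi(r,\theta)|^2\le C\E(re^{i\theta}),\qquad5/2\le r\le11/4 .
\end{equation}

Let $\chi_1(r)$ be a smooth cutoff, equal to $1$ for $r\le5/2$ and to $0$ for $r\ge8/3$. The function
\[
F(\tau,\theta)=\chi_1(e^\tau)\,e^{\gamma_0(\tau+i\theta)}\,\Psi(e^\tau,\theta)
\]
belongs to $H^1_0(\R\times(-A,A))$. By Poincar\'e's inequality in $\theta$ and an integration by parts,
\[
\|F\|_{L^2}\le C\|\nabla F\|_{L^2}=C\|(\partial_\tau+i\partial_\theta)F\|_{L^2}.
\]
The exponential factor is annihilated by $\partial_\tau+i\partial_\theta$, and $e^{2\gamma_0\tau}d\tau=r^{d/2}\,r\,dr$. Each $z\neq0$ has boundedly many arguments in $[-A,A]$. So \eqref{Eq:dbarPsi} and \eqref{Eq:PsiOut} give
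\begin{equation}\label{Eq:Sector}
\int_{-A}^A\int_0^{5/2}r^{d/2}|\Psi|^2\,r\,dr\,d\theta\le C\int_\C\E .
\end{equation}

\emph{Step 2: moving in $\alpha$.} Let $(z,\alpha)\in G$ and $r=|z|$. By symmetry we may assume that $\alpha\in[0,\pi]$. Let $|x|^2<\varrho(z,\alpha)/100$.

Suppose that $r\ge5/2$. Then $5/4\le\varrho_1(z,\cdot)\le18$, and $\varrho_2(z,\cdot)$ decreases on $[0,\pi]$. So the segment $[0,\alpha]\times\{x\}$ lies in $\DD_z$. Integrating $\phi_\alpha$ along it bounds the left side of \eqref{Eq:Slice} by $C\E(z)$.

Suppose that $r<5/2$. Choose an argument $\theta$ of $z$ with $|\theta-\Theta(\alpha)|\le\pi$. Let $\alpha_0=0$ if $\theta\ge A$, let $\alpha_0=\pi$ if $\theta\le-A$, and let $\alpha_0=\Theta^{-1}(\theta)$ otherwise. On the way from $\alpha$ to $\alpha_0$ the function $\varrho_1$ increases. By \eqref{Eq:Numbers}, the segment from $(\alpha,x)$ to $(\alpha_0,x)$ lies in $\DD_z$. In the first two cases $\phi$ vanishes at its endpoint, and we get the bound $C\E(z)$ again.

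In the third case $(\alpha_0,x)\in B(r,\theta)$, by the last inequality in \eqref{Eq:Numbers}. The one-dimensional Sobolev inequality in $\alpha$ and Poincar\'e's inequality on the convex box give
\[
\int_{|x|^2<r/400}|\phi(z,\alpha_0,x)|^2dx\le C\int_{B(r,\theta)}\big(|\phi|^2+|\phi_\alpha|^2\big)\le C\big(r^{d/2}|\Psi(r,\theta)|^2+\E(z)\big).
\]
Thus \eqref{Eq:Slice} holds with
\[
H(z)=C\E(z)+C\,\mathbf 1_{\{r<5/2\}}\sum_{|\theta|<A,\ re^{i\theta}=z}r^{d/2}|\Psi(r,\theta)|^2,
\]
and \eqref{Eq:Sector} bounds the integral of $H$.
\end{proof}

\begin{proposition}[Coercivity and traces]\label{Prop:Coercive}
Let $1\le p<p_n$. For all $\phi\in\A$,
\[
\|\phi\|_{L^2(D)}+\|\phi\|_{L^p(\bD)}\le C_p\,Q(\phi,\phi)^{1/2}.
\]
\end{proposition}

\begin{proof}
Let $\E_1(z,\alpha)=\int_{|x|^2<\varrho}|\nabla_x\phi|^2dx$, so that $\int_G\E_1\le CQ(\phi,\phi)$. The Poincar\'e and trace inequalities on the unit ball of $\R^d$, rescaled and combined with \eqref{Eq:Slice}, give
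\[
\int_{|x|^2<\varrho}|\phi|^2dx+\varrho^{d/2}\int_{\mathbb S^{d-1}}|\phi(z,\alpha,\sqrt\varrho\,\xi)|^2d\xi\le C\big(H(z)+\varrho\,\E_1(z,\alpha)\big).
\]
Integration over $G$ proves the $L^2(D)$ estimate.

Define $q$ and $\kappa$ by $1/q=1-p/2$ and $\kappa=1-d/(2q)$. The assumption on $p$ means that $2\le q<2+d/2$. Using the density of the surface measure, we obtain
\begin{equation}\label{Eq:Trace}
\int_{\bD}|\phi|^pd\sigma\le C\int_G\varrho^{-\kappa}H^{p/2}+C\int_G\varrho^{p/2-\kappa}\E_1^{p/2}.
\end{equation}
Since $(p/2-\kappa)q=d/2-1>-1$, H\"older's inequality bounds the second integral by $CQ(\phi,\phi)^{p/2}$. For the first integral, put
\[
I_\mu(z)=\int_{\{\alpha:\,\varrho(z,\alpha)>0\}}\varrho(z,\alpha)^{-\mu}\,d\alpha .
\]
By H\"older's inequality in $z$, it suffices to show that $I_\kappa\in L^q(\C)$. Now $I_\kappa^q\le CI_{\kappa q/2}^2$, and $\kappa q/2=q/2-d/4<1$. As $\varrho<1$, it remains to prove that $I_\mu\in L^2(\C)$ for $1/2<\mu<1$.

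For such $\mu$ we have the elementary bound
\begin{equation}\label{Eq:Cos}
\int_\T|\lambda+\cos\vartheta|^{-\mu}d\vartheta\le C_\mu|1-\lambda^2|^{1/2-\mu},\qquad|\lambda|\le4 .
\end{equation}
If $r=|z|\ge5/2$, then $\varrho$ is comparable to $10-r^2+\cos\alpha$ on $G$. By \eqref{Eq:Cos}, $I_\mu^2\le C|(r^2-9)(r^2-11)|^{1-2\mu}$, which is integrable for $5/2\le r\le\sqrt{11}$.

If $r<5/2$, then $I_\mu(re^{i\theta})$ is bounded by a constant times the convolution on $\T$ of $r^{-\mu}|r+2\cos\theta|^{-\mu}$ with the image of $d\alpha$ under $\Theta$. Since $\Theta=A\cos\beta$ and $\beta$ is a diffeomorphism, this image has a density in $L^\ell(\T)$ for every $\ell<2$. Choose $m\in(1,1/\mu)$. Young's inequality, with $1/m+1/\ell=3/2$, and \eqref{Eq:Cos} give
\[
\int_\T I_\mu(re^{i\theta})^2d\theta\le Cr^{-2\mu}\Big(\int_\T|r+2\cos\vartheta|^{-\mu m}d\vartheta\Big)^{2/m}\le Cr^{-2\mu}|2-r|^{1/m-2\mu}.
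\]
This is integrable with respect to $r\,dr$, because $\mu<1$ and $1/m-2\mu>-1$.
\end{proof}

\subsection{A singular approximate solution}

Near $z=0$ we have $\varrho=(Z+\bar Z)/20+O(|z|^2)$, with a smooth remainder. Choose $r_0\in(0,1)$ such that $\varrho_z\ne0$ for $|z|\le r_0$. Let $\chi_0(z)$ be a smooth cutoff, supported in $\{|z|<r_0\}$ and equal to $1$ near $0$.

On $\overline\DD\cap\{0<|z|<1\}$ we have $|Z+1|\ge1$, so $Z$ is not a negative real number. Using the principal branch of $Z^{-\gamma}$, we set
\[
z^{-\gamma}:=e^{-i\gamma\Theta(\alpha)}Z^{-\gamma}.
\]
This function is single-valued and even in $\alpha$. Locally it is a holomorphic branch of the power of $z$, so it is annihilated by $\partial_{\bar z}$, $\partial_\alpha$ and $\nabla_x$. Define
\[
u_0=\chi_0(z)\,z^{-\gamma}g(\alpha),\qquad b=a_0\,\partial_\alpha u_0=\chi_0(z)\,z^{-\gamma}e^{2i\delta\Theta(\alpha)} .
\]
The function $u_0$ is odd. By \eqref{Eq:Volume} and the condition $0<\delta<1/4$,
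\begin{equation}\label{Eq:Integrability}
u_0,\,b\in W^{1,1}(\DD),\qquad|z|^{1/2-\gamma}\in L^2(\DD),\qquad b\notin L^2(\DD).
\end{equation}
In particular $\nb u_0\notin L^2(D)$. Nevertheless, $Q(u_0,\cdot)$ is bounded in the energy norm.

\begin{proposition}\label{Prop:Error}
For all $\phi\in\A$, we have $|Q(u_0,\phi)|\le CQ(\phi,\phi)^{1/2}$.
\end{proposition}

\begin{proof}
By \eqref{Eq:Reduced},
\[
Q(u_0,\phi)=\int_\DD4W(\partial_{\bar z}\chi_0)\,z^{-\gamma}g\,\overline{\phi_{\bar z}}+\int_\DD\Big(\frac a{a_0}-1\Big)b\,\bar\phi_\alpha+\int_\DD b\,\bar\phi_\alpha .
\]
The coefficient in the first integral is bounded. The coefficient in the second is in $L^2$ by \eqref{Eq:Integrability}, since $|a/a_0-1|\le C|t|\le C|z|^{1/2}$. Only the third integral remains.

A direct computation gives $(\partial_\alpha+2i\Theta'z\partial_z)(Z+\bar Z)=i\Theta'(Z+\bar Z)$. Hence the function
\[
k=-\frac{\varrho_\alpha+2i\Theta'z\varrho_z-i\Theta'\varrho}{\varrho_z}
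\]
is smooth for $|z|\le r_0$, with $k=O(|z|^2)$ and $k_z=O(|z|)$. The complex vector field
\[
V=\partial_\alpha+(2i\Theta'z+k)\,\partial_z+\frac i2\,\Theta'\,x\cdot\nabla_x
\]
satisfies $V(\varrho-|x|^2)=i\Theta'(\varrho-|x|^2)$, so it is tangent to $\partial\DD$. Where $\chi_0=1$, the divergence of $bV$ with respect to Lebesgue measure in $(z,\alpha,x)$ is
\[
\operatorname{div}(bV)=i\Theta'b\,\Big(2\delta+2(1-\gamma)+\frac d2\Big)+\partial_z(kb)=\partial_z(kb),
\]
by the definition of $\gamma$. Therefore $|\operatorname{div}(bV)|\le C|z|^{1-\gamma}$ on $\DD$.

Since $b\in W^{1,1}(\DD)$ and $V$ is smooth and tangent, the divergence theorem applies to $\bar\phi\,bV$ without a boundary term. As $\partial_z\bar\phi=\overline{\phi_{\bar z}}$, it gives
\[
\int_\DD b\,\bar\phi_\alpha=-\int_\DD\Big(\operatorname{div}(bV)\,\bar\phi+b\,(2i\Theta'z+k)\,\overline{\phi_{\bar z}}+\frac i2\,\Theta'\,b\;x\cdot\nabla_x\bar\phi\Big).
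\]
All the coefficients on the right are $O(|z|^{1/2-\gamma})$, hence square integrable. We conclude by \eqref{Eq:Reduced} and Proposition~\ref{Prop:Coercive}.
\end{proof}

\subsection{The counterexample and the sharp ranges}

\begin{theorem}[Failure of the converse]\label{Th:Counter}
Let $n\ge3$, $1\le p<2-\frac4{2n-1}$ and $s<-\frac12$. There exist a bounded domain $D\subset\C^n$ with connected real-analytic boundary and a function $f\in L^p(\bD)\cap H^s(\bD)$ such that $Mf=0$ outside $\overline D$, while $Mf=\PP f$ is not holomorphic in $D$.
\end{theorem}

\begin{proof}
We may assume that $s=-1/2-\tau$ with $0<\tau<1/2$. Since $p<p_n$, we can choose $0<\delta<\min(\tau,1/4)$ such that $p\gamma<1+d/2$. Let $D$ and $u_0$ be as above. By \eqref{Eq:Area}, the trace $f_0$ of $u_0$ belongs to $L^p(\bD)$.

Let $\mathcal H$ be the closure of $\A$ in the space $\{v\in L^2(D):\nb v\in L^2(D)\}$ with the graph norm. By Proposition~\ref{Prop:Coercive}, $Q$ is an equivalent inner product on $\mathcal H$. By Proposition~\ref{Prop:Error} and the Riesz representation theorem, there is $v\in\mathcal H$ such that
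\[
Q(v,\phi)=Q(u_0,\phi),\qquad\phi\in\A .
\]
The function $u=u_0-v$ is odd, so by Subsection~\ref{Subsec:Sym},
\begin{equation}\label{Eq:Solution}
Q(u,\phi)=0\qquad\text{for all }\phi\in C^\infty(\overline D).
\end{equation}
It is not holomorphic, because $\nb v$ is square integrable and $\nb u_0$ is not.

Let $v_j\in\A$ converge to $v$ in $\mathcal H$. By Proposition~\ref{Prop:Coercive}, the traces of $v_j$ converge in $L^p(\bD)$ to some function $f_1$. Put $f=f_0-f_1$. Apply \eqref{Eq:Green} to $u_0-v_j\in W^{1,1}(D)$, let $j\to\infty$, and use \eqref{Eq:Solution}. This gives \eqref{Eq:Weak}. By Lemmas~\ref{Lem:Weak} and~\ref{Lem:L}, $f$ is reproduced and $Mf=\PP f=u$ in $D$.

It remains to show that $f\in H^s(\bD)$. Let $\rho$ be the distance to $\bD$. The hyperplane $\{z=0\}$ does not meet $D$, so $\rho\le|z|$ on $D$. Since $\tau>\delta$, \eqref{Eq:Volume} gives $\rho^\tau u\in L^2(D)$. Given $\psi\in C^\infty(\bD)$, the trace theorem provides $\phi\in C^\infty(\overline D)$ with $\phi=0$ and $\partial_\nu\phi=\psi$ on $\bD$, and with $\|\phi\|_{H^{2+\tau}(D)}\le C\|\psi\|_{H^{1/2+\tau}(\bD)}$. Then $N\phi=\psi$. We also have Hardy's inequality $\|\rho^{-\tau}F\|_{L^2(D)}\le C\|F\|_{H^\tau(D)}$, as $\tau<1/2$; see \cite[Chapter 1]{LM} for both results. By \eqref{Eq:Weak},
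\[
|\langle f,\psi\rangle|\le\|\rho^\tau u\|_{L^2(D)}\,\|\rho^{-\tau}\Delta\phi\|_{L^2(D)}\le C\|\psi\|_{H^{1/2+\tau}(\bD)} .\qedhere
\]
\end{proof}

Let us say that the converse holds in a space $X$ for a class of domains if, on every domain of the class, $Mf$ is holomorphic for every reproduced $f\in X(\bD)$. Theorems~\ref{Th:Lip}, \ref{Th:Smooth} and~\ref{Th:Counter} and Propositions~\ref{Prop:Wedge} and~\ref{Prop:Two} combine as follows.

\begin{corollary}\label{Cor:Sharp}
Let $n\ge2$, $1\le p\le\infty$ and $s\in\R$.
\begin{enumerate}
\item[(i)] For Lipschitz domains of $\C^n$, the converse holds in $L^p$ if and only if $p\ge2$.
\item[(ii)] For smooth domains of $\C^n$ with connected boundary, it holds in $H^s$ if and only if $n=2$ or $s\ge-1/2$. It holds in $L^1$ if and only if $n=2$.
\item[(iii)] For smooth domains of all dimensions, it holds in $L^p$ if and only if $p\ge2$.
\end{enumerate}
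Statements {\rm(ii)} and {\rm(iii)} remain true with real-analytic boundaries in place of smooth ones.
\end{corollary}

\begin{remark}
For smooth domains of a fixed dimension $n\ge3$, the critical Lebesgue exponent lies between $2-\frac4{2n-1}$ and $2-\frac1n$; we do not determine its exact value. We also leave open the case of weakly pseudoconvex domains. The domain of Theorem~\ref{Th:Counter} is not pseudoconvex. Indeed, at a boundary point with $Z=-2$, $x=0$ and $\Theta'\ne0$, the defining function $|x|^2-\varrho$ has zero gradient in $(w_1,w_2)$ and a negative second derivative in $\alpha$.
\end{remark}

\end{document}
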